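\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\X{\mathbf X}
\newcommand\x{\mathbf x}
\newcommand\ba{\mathbf a}
\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\e{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\bI{\mathrm I}
\newcommand\wh{\widehat}
\newcommand\free{{\mathrm{free}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
\Large Limiting spectral distribution for large random matrices with an arbitrary dependency graph
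\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Hermitian and sample covariance matrices whose entries have an arbitrary dependency graph, so that neither the rows nor the columns are independent. Let the entries be grouped into blocks of size at most $b$, and let the dependency graph of the blocks have degree less than $D$. We prove that second moments determine the limiting spectral distribution under a Lindeberg condition which, for entries with uniformly integrable squares, holds when $D^2b=o(n)$. This threshold is optimal. In particular, the Marchenko--Pastur theorem holds for such uncorrelated entries with any dependency graph of degree $o(\sqrt n)$, and it can fail for degree $c\sqrt n$, however small $c>0$ is. For bounded entries with bounded covariance, up to a logarithmic factor the same condition excludes eigenvalues outside the support.
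\end{abstract}

\section{Introduction}

A basic question about large sample covariance matrices is how much dependence the data may have before the spectrum ceases to be determined by second moments. Let $\X$ be a random $p\times n$ matrix with columns $\x_1,\ldots,\x_n$, and put
\[
\wh\Sigma_n=\frac1n\X\X^\top=\frac1n\sum_{k=1}^n\x_k\x_k^\top .
\]
We work in the regime $p/n\to\rho>0$. For a Hermitian matrix $H$, we write $\mu_H$ for the uniform distribution on its eigenvalues, counted with multiplicity.

When the columns are independent, the Marchenko--Pastur theorem \cite{MP} and its extension in \cite{S} follow from the concentration of quadratic forms in one column \cite{BZ}. Stronger concentration gives local laws \cite{FMPW,MM} and Tracy--Widom fluctuations \cite{CL}. The weak form of concentration was verified in \cite{BVZ} for columns made of independent blocks. Yaskov \cite{Y} verified it for columns having a dependency graph of degree $o(p)$ with a dominating set that meets every ball of radius three in a bounded number of points. Thus \cite{Y} restricts the geometry of the graph and allows no dependence between samples.

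Results on dependence in both directions assume a particular structure. They cover independent classes of entries \cite{SS,HS}, a fixed range of dependence \cite{AZ}, martingale conditions \cite{GNT}, and functions of i.i.d.\ fields \cite{BMP,BDM}. The paper \cite{EKS} proves local laws for correlated entries, assuming that certain sums of cumulants grow slower than any power of the dimension. A dependency graph of polynomial degree does not guarantee this. A general universality principle is known for sums of independent matrices \cite{BH} and for sums generated by a $\psi$-mixing Markov chain \cite{VS}.

In this paper, the dependency graph is placed on all entries of the matrix, or on blocks of entries, and only its degree is restricted. We show that the spectral distribution is asymptotically that of the Gaussian matrix with the same covariance, and is given by the matrix Dyson equation. The covariance and the mean of the matrix are arbitrary. The hypothesis is a Lindeberg condition, as in Pastur's theorem for independent entries \cite{Pa}, with the truncation level divided by the degree. We show that this dependence on the degree cannot be improved. We also extend the theorem of Bai and Silverstein \cite{BS} on the absence of outliers to this setting.

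Our proofs use the interpolation by cumulants of \cite{BH}, the spanning tree bound for cumulants of \cite{FMN}, and the Gaussian theory of \cite{BBH}. Combining these tools directly loses a factor equal to the degree, and for single entries it reaches only degree $o(n^{1/4})$. The new ingredient is an inequality for cumulants of traces that recovers this factor. It rests on summing over two vertices of a connected cluster at once. This works for all clusters except certain paths and one cycle, which are treated by inclusion--exclusion and a second moment argument.

Section \ref{mr} states the results, and Section \ref{proofs} proves them. Two auxiliary lemmas are proved in the Appendix.

\section{Main results}\label{mr}

We write $[\![1,N]\!]=\{1,\ldots,N\}$ and $\bC_+=\{z:\im z>0\}$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. A contraction is a deterministic complex matrix with operator norm at most one. The spectrum of $H$ is $\spec H$. The Stieltjes transform of a measure $\mu$ is $s_\mu(z)=\int(\lambda-z)^{-1}\mu(d\lambda)$, and $s_H=s_{\mu_H}$. The constants $C,c>0$ may change from line to line.

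We first recall the Gaussian theory. Let $A$ be a deterministic Hermitian $N\times N$ matrix, and let $X$ be a random one with $\e X=0$ and $\e\|X\|_F^2<\infty$. Let $Y$ be the centered Gaussian Hermitian matrix with the same covariance as $X$. Write $Y=\sum_ig_iA_i$ with i.i.d.\ standard normal $g_i$. Put $Y_\free=\sum_iA_i\otimes c_i$, where $(c_i)$ is a free semicircular family, and let $\varrho$ be the spectral distribution of $A\otimes1+Y_\free$. Then $\supp\varrho$ is the spectrum of this operator, and $s_\varrho(z)=N^{-1}\tr M(z)$, where $M=M(z)$ is the unique solution with positive definite imaginary part of the matrix Dyson equation
\begin{equation}\label{mde}
M^{-1}=A-z-\e[XMX],\qquad z\in\bC_+
\end{equation}
(see \cite{HT,HRS}). Set
\[
\sigma^2=\|\e X^2\|,\qquad v^2=\sup\{\e|\tr WX|^2:W\in\bC^{N\times N},\ \|W\|_F\leqslant1\}.
\]
One has $\|Y_\free\|\leqslant2\sigma$. The next statement is contained in Theorems 2.1 and 2.8 of \cite{BBH}.

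\begin{theorem}\label{gauss}
There is an absolute constant $C$ such that
\[
|\e s_{A+Y}(z)-s_\varrho(z)|\leqslant Cv^2\sigma^2(\im z)^{-5},\qquad z\in\bC_+ .
\]
Moreover, for every $u\geqslant0$, with probability at least $1-e^{-u^2}$ the set $\spec(A+Y)$ lies within distance $C(\sqrt{v\sigma}\log^{3/4}N+vu)$ of $\supp\varrho$.
\end{theorem}

For the sample covariance matrices we use the law $\nu(\mu,\rho)$ on $\bR_+$, where $\mu$ is a probability measure on $\bR_+$. Its Stieltjes transform $s$ is determined by
\begin{equation}\label{silv}
s(\zeta)=-\frac1\zeta\int\frac{\mu(d\lambda)}{1+\lambda\underline s(\zeta)},\qquad \underline s(\zeta)=\rho s(\zeta)-\frac{1-\rho}\zeta,
\end{equation}
where $\underline s$ is also the Stieltjes transform of a probability measure on $\bR_+$. If the columns of $\X$ are i.i.d.\ $N(0,\Sigma_p)$ and $\mu_{\Sigma_p}\to\mu$ weakly, then $\mu_{\wh\Sigma_n}\to\nu(\mu,\rho)$ weakly a.s.\ \cite{S}. The law $\nu(\delta_1,\rho)$ is the Marchenko--Pastur law.

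\begin{definition}\label{model}
Let $(P_a)_{a\in V}$ be a partition of $[\![1,N]\!]^2$ into nonempty symmetric sets, called blocks. Let $Z_a$ be the matrix equal to $X$ on $P_a$ and to zero elsewhere. We say that $X$ is \emph{$D$-dependent} if there is a graph on $V$ with maximum degree at most $D-1$ such that the families $(Z_a)_{a\in I}$ and $(Z_a)_{a\in J}$ are independent whenever $I,J\subseteq V$ are disjoint and not joined by an edge. For a $p\times n$ matrix $\X$, the definition is the same, with any partition of $[\![1,p]\!]\times[\![1,n]\!]$. Its pieces are denoted by $\X_a$.
\end{definition}

The blocks may be single entries, and nothing is assumed about the dependence inside a block. For $S\subseteq V$, put $Z_S=\sum_{a\in S}Z_a$.

Let $X$ be bounded, and let $Q(W)$ be a homogeneous polynomial of degree $r$ in the entries of a matrix $W$. We write $\kappa[Q]$ for the number obtained by replacing each monomial $W_{x_1y_1}\cdots W_{x_ry_r}$ in $Q$ by the joint cumulant $\kappa(X_{x_1y_1},\ldots,X_{x_ry_r})$. Our main inequality is the following.

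\begin{theorem}\label{key}
Let $X$ be $D$-dependent with $\e X=0$ and $\|Z_a\|_F\leqslant R$ a.s.\ for all $a$. Let $L$ and $L'$ be deterministic matrices of sizes $N'\times N$ and $N\times N'$. Suppose that numbers $m(a)\geqslant0$ satisfy
\begin{equation}\label{weight}
\e\|LZ_S\|_F^2\leqslant m(S),\qquad \e\|Z_SL'\|_F^2\leqslant m(S)\qquad\text{for all }S\subseteq V,
\end{equation}
where $m(S)=\sum_{a\in S}m(a)$. Then, for all $r\geqslant3$ and all contractions $B_1,\ldots,B_{r-1}$,
\[
\big|\kappa[\tr(LWB_1W\cdots B_{r-1}WL')]\big|\leqslant C^r\,r!\,(DR)^{r-2}\,m(V),
\]
where $C$ is an absolute constant.
\end{theorem}

A count of connected clusters would give $D^{r-1}$ in place of $D^{r-2}$. The saving leads to the two theorems below.

\begin{theorem}\label{lind}
Let $X$ be $D$-dependent with $\e X=0$ and $\e\|X\|_F^2\leqslant KN$, and let $A$ be any deterministic Hermitian matrix. Put
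\[
\Lambda(\varepsilon)=\frac1N\sum_{a\in V}\e\|Z_a\|_F^2\,\bI\Big(\|Z_a\|_F>\frac\varepsilon D\Big).
\]
Then, for all $\varepsilon\in(0,1/2]$ and $z\in\bC_+$,
\[
\e|s_{A+X}(z)-s_\varrho(z)|+\e|s_{A+Y}(z)-s_\varrho(z)|\leqslant C\big(\sqrt\varepsilon+\sqrt{\Lambda(\varepsilon)}\big),
\]
where $C$ depends only on $K$ and $\im z$.
\end{theorem}

Consequently, let $K$ be fixed and let $\Lambda(\varepsilon)\to0$ for each $\varepsilon>0$ as $N\to\infty$. Then $\int f\,d\mu_{A+X}-\int f\,d\varrho\to0$ in probability for every continuous $f$ vanishing at infinity. If $A=0$ and $\e X^2=I_N$, then \eqref{mde} has a scalar solution and $\varrho$ is the semicircle law.

\begin{theorem}\label{out}
For each $N$, let $X$ be $D$-dependent with $\e X=0$ and $\|Z_a\|_F\leqslant R$ a.s.\ for all $a$. Suppose that $\|A\|\leqslant K$ and $v^2\leqslant K/N$ with $K$ fixed, and that $DR\log^2N\to0$. Then, for all $\varepsilon,\alpha>0$ and all large $N$,
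\[
\p\big(\spec(A+X)\subseteq\supp\varrho+[-\varepsilon,\varepsilon]\big)\geqslant1-N^{-\alpha}.
\]
\end{theorem}

For $D=1$, results of this kind are given in \cite{BH}, where the summands need only be small in operator norm. We now return to sample covariance matrices.

\begin{theorem}\label{cov}
Let $p/n\to\rho>0$. Let $\X$ be a real $D$-dependent $p\times n$ matrix, $D=D(n)$, with $\e\X=0$ and $\e\|\X\|_F^2=O(n^2)$. Assume that
\begin{equation}\label{lin}
\frac1{n^2}\sum_{a}\e\|\X_a\|_F^2\,\bI\Big(\|\X_a\|_F^2>\frac{\varepsilon n}{D^2}\Big)\to0\qquad\text{for all }\varepsilon>0.
\end{equation}

{\rm(i)} If $\wh\Sigma_n'$ is built from the centered Gaussian matrix with the same covariance as $\X$, then $\e|s_{\wh\Sigma_n}(\zeta)-s_{\wh\Sigma_n'}(\zeta)|\to0$ for all $\zeta\in\bC_+$.

{\rm(ii)} If $\e\x_k\x_l^\top=\Sigma_p\bI(k=l)$ and $\mu_{\Sigma_p}\to\mu$ weakly, then $\mu_{\wh\Sigma_n}\to\nu(\mu,\rho)$ weakly in probability.

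{\rm(iii)} Let $\e\x_k\x_l^\top=\Sigma_p\bI(k=l)$ with $\|\Sigma_p\|=O(1)$, and let $\|\X_a\|_F^2\leqslant b_n$ a.s.\ for all $a$, where $D^2b_n=o(n/\log^4n)$. Then, for each $\varepsilon>0$, almost surely for all large $n$,
\[
\spec\wh\Sigma_n\subseteq\supp\nu(\mu_{\Sigma_p},p/n)+[-\varepsilon,\varepsilon].
\]
\end{theorem}

For $\Sigma_p=I_p$, parts (ii) and (iii) give the Bai--Yin limits in probability: the largest eigenvalue tends to $(1+\sqrt\rho)^2$ and, if $\rho<1$, the smallest tends to $(1-\sqrt\rho)^2$.

Condition \eqref{lin} holds if the squared entries of $\X$ are uniformly integrable, each block has at most $b$ entries, and
\begin{equation}\label{simple}
D^2b=o(n).
\end{equation}
Indeed, $u=\varepsilon n/(D^2b)\to\infty$. By Markov's inequality, every entry $\xi$ of $\X_a$ satisfies
\[
\e\xi^2\bI(\|\X_a\|_F^2>bu)\leqslant\e\xi^2\bI(\xi^2>\sqrt u)+O(u^{-1/2}).
\]
The next result shows that \eqref{simple} is optimal.

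\begin{proposition}\label{sharp}
Let $p=n$ tend to infinity along a sequence. Let $h,w\to\infty$ be divisors of $n$ with $hw/n\to\theta\in(0,\infty)$, and let $k$ be any common divisor of $h$ and $w$. There is a centered matrix $\X$ with uncorrelated $\pm1$ entries which is $(2k-1)$-dependent with blocks of size $hw/k^2$, and for which $\mu_{\wh\Sigma_n}$ does not converge in probability to the Marchenko--Pastur law. If $\theta>2$, the conclusion of Theorem \ref{cov}(iii) fails as well.
\end{proposition}

Here $D^2b\leqslant(4\theta+o(1))n$, the constant $\theta$ may be arbitrarily small, and $D$ may range from $1$ to order $\sqrt n$. In particular, $D$ cannot be replaced in \eqref{lin} by any quantity of smaller order. This is optimality over all graphs with given $D$ and $b$; for a particular graph, weaker assumptions may suffice. We do not know whether the logarithm in part (iii) is needed. In the examples below, the squared entries are uniformly integrable.

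\begin{example}[Arbitrary graphs]
Take single entries as blocks, and let their dependency graph have maximum degree $\Delta$. Then \eqref{simple} reads $\Delta=o(\sqrt n)$. For bounded entries, the condition in Theorem \ref{cov}(iii) reads $\Delta=o(\sqrt n/\log^2n)$. Proposition \ref{sharp} with $h=w=k$ gives counterexamples with $\Delta\sim2\sqrt{\theta n}$.
\end{example}

\begin{example}[$(m_1,m_2)$-dependent data]
Suppose that two families of entries are independent whenever each entry of the first is more than $m_1$ rows or more than $m_2$ columns away from each entry of the second. Rectangular blocks with sides $m_1+1$ and $m_2+1$ give $D=9$. So it suffices that $(m_1+1)(m_2+1)=o(n)$, and no stationarity is required. The matrices constructed for Proposition \ref{sharp} are $(h-1,w-1)$-dependent, so this condition is optimal too.
\end{example}

\begin{example}[Graph-dependent samples]
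In \cite{Y}, the coordinates have a dependency graph of degree $\Delta$ with a dominating set that has at most $d=O(1)$ points in each ball of radius three. Assign each coordinate to an equal or adjacent point of this set. This splits the coordinates into cells of size at most $\Delta+1$, each adjacent to fewer than $d$ others. For independent columns, taking the cells of each column as blocks gives $D=d$. Then \eqref{simple} is the condition $\Delta=o(p)$ of \cite{Y}, and \eqref{lin} is the Lindeberg condition that appears in its examples.

Now let the samples have an arbitrary graph of degree $\Delta'$. Link two entries if their coordinates are equal or adjacent and their samples are equal or adjacent. If this is a dependency graph for $\X$, one can take $D=d(\Delta'+1)$, and it suffices that $(\Delta'+1)^2(\Delta+1)=o(n)$.
\end{example}

\section{Proofs}\label{proofs}

For $a,a'\in V$, write $a\sim a'$ if $a$ and $a'$ are equal or adjacent, and put $\mathcal N(a)=\{a':a'\sim a\}$. Thus $|\mathcal N(a)|\leqslant D$. For a tuple $\ba=(a_1,\ldots,a_r)\in V^r$, let $\Gamma(\ba)$ be the graph on the positions $[\![1,r]\!]$ in which $i\ne j$ are adjacent if $a_i\sim a_j$. Let $\st(\Gamma)$ be the number of spanning trees of a graph $\Gamma$.

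The first lemma is a form of the spanning tree bound in \cite[Chapter 9]{FMN}. It is proved in the Appendix.

\begin{lemma}\label{tree}
For every graph $\Gamma$ on $[\![1,r]\!]$, there are integers $c_\Gamma(\pi)$, indexed by the partitions $\pi$ of $[\![1,r]\!]$, such that $\sum_\pi|c_\Gamma(\pi)|\leqslant2^{r-1}\st(\Gamma)$ and
\[
\kappa(\xi_1,\ldots,\xi_r)=\sum_\pi c_\Gamma(\pi)\prod_{\beta\in\pi}\e\prod_{i\in\beta}\xi_i
\]
for all bounded complex random variables having $\Gamma$ as a dependency graph.
\end{lemma}

The second lemma is the source of the saving. Under the assumptions of Theorem \ref{key}, a \emph{word} of length $\ell\geqslant3$ is a function on $V^\ell$ of the form
\[
w(\ba)=\e\tr\big(LZ^{(1)}_{a_1}B_1Z^{(2)}_{a_2}\cdots B_{\ell-1}Z^{(\ell)}_{a_\ell}L'\big).
\]
Here the $B_i$ are contractions and $Z^{(1)},\ldots,Z^{(\ell)}$ are copies of the family $(Z_a)_{a\in V}$ with any joint distribution. Two positions are called \emph{consecutive} if they differ by $1$ modulo $\ell$.

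\begin{lemma}\label{two}
Fix positions $j<k$, called free, and fix the values $a_i$ at all other positions. Put
\[
U=\bigcup_{i\ne j,k}\mathcal N(a_i),\qquad \mathcal M=m(U)+|U|\sum_{i\ne j,k}m(a_i),
\]
and let $\mathcal S\subseteq U\times U$. Then
\[
\Big|\sum_{(a_j,a_k)\in\mathcal S}w(\ba)\Big|\leqslant R^{\ell-2}\mathcal M
\]
in each of the following cases:

{\rm(a)} $\mathcal S$ is a product set;

{\rm(b)} $j$ and $k$ are not consecutive;

{\rm(c)} $j>1$, $k=j+1<\ell$, and $B_j=I_N$.
\end{lemma}

\begin{proof}
We omit the superscripts of the copies. Since the blocks are disjoint, $\|Z_S\|_F\leqslant|U|^{1/2}R$ for $S\subseteq U$.

In case (a), let $\mathcal S=S\times S'$. The sum is the same expected trace with $Z_S$ and $Z_{S'}$ at the free positions. Bound the first factor (including $L$) and the last factor (including $L'$) in Frobenius norm, and the others in operator norm. By the Cauchy--Schwarz inequality and \eqref{weight}, the sum is at most $R^{\ell-2}$ times one of
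\begin{equation}\label{four}
|U|\sqrt{m(a_1)m(a_\ell)},\quad\sqrt{|U|m(U)m(a_\ell)},\quad\sqrt{|U|m(U)m(a_1)},\quad m(U).
\end{equation}
These correspond to neither, the first, the last, or both of the end positions being free. In each case the quantity is at most $\mathcal M$.

Consider (b) and (c) with $1<j<k<\ell$. By cyclicity, the trace equals $\tr(Z_{a_j}FZ_{a_k}F')$, where $F=B_jZ_{a_{j+1}}\cdots B_{k-1}$ and
\[
\|F'\|_F\leqslant R^{\ell-k+j-3}\|LZ_{a_1}\|_F\|Z_{a_\ell}L'\|_F .
\]
Let $\check F$ denote the matrix of the absolute values of the entries of $F$, and similarly for other matrices. Then $\|\check F\|\leqslant R^{k-j-1}$. In case (b), this holds because $F$ contains a factor $Z_{a_i}$, so that $\|\check F\|\leqslant\|F\|_F\leqslant R^{k-j-1}$. In case (c), it holds because $F=I_N$. As the blocks are disjoint,
\[
\sum_{a_j,a_k\in U}|\tr(Z_{a_j}FZ_{a_k}F')|\leqslant\tr(\check Z_U\check F\check Z_U\check F')\leqslant|U|R^2\,\|\check F\|\,\|F'\|_F .
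\]
Taking expectations gives $R^{\ell-2}$ times the first quantity in \eqref{four}.

Next, consider (b) with $j=1$, so that $3\leqslant k\leqslant\ell-1$. Put $S(c)=\{a:(a,c)\in\mathcal S\}$. The sum equals
\[
\sum_{c\in U}\e\tr(LZ_{S(c)}FZ_cF'),
\]
where $\|F\|_F\leqslant R^{k-2}$ and $\|F'\|_F\leqslant R^{\ell-k-1}\|Z_{a_\ell}L'\|_F$. The Cauchy--Schwarz inequality on each block yields
\[
\sum_c\|FZ_cF'\|_F^2\leqslant R^2\sum_{x',y'}\sum_c\sum_{(x,y)\in P_c}|F_{x'x}|^2|F'_{yy'}|^2\leqslant R^2\|F\|_F^2\|F'\|_F^2 .
\]
Also, $\sum_{c\in U}\e\|LZ_{S(c)}\|_F^2\leqslant|U|m(U)$. One more application of the Cauchy--Schwarz inequality gives $R^{\ell-2}$ times the second quantity in \eqref{four}. The remaining case, $k=\ell$ and $2\leqslant j\leqslant\ell-2$, is symmetric.
\end{proof}

Put $\Theta_\ell=(DR)^{\ell-2}m(V)$. Let $T$ be a tree on the $\ell-2$ fixed positions. We will sum the bound of Lemma \ref{two} over all values at these positions such that $a_i\sim a_{i'}$ for every edge $ii'$ of $T$. Given one of the values, there are at most $D^{\ell-3}$ choices for the others. Since $|U|\leqslant\ell D$ and $\sum_am(\mathcal N(a))\leqslant Dm(V)$, this sum satisfies
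\begin{equation}\label{sum}
\sum R^{\ell-2}\mathcal M\leqslant(\ell-2)R^{\ell-2}D^{\ell-3}(D+\ell D)m(V)\leqslant\ell^2\Theta_\ell .
\end{equation}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\kappa(\ba)$ be the part of the quantity to be estimated in which the $i$th entry is taken from the block $a_i$ for each $i$. For $\mathcal A\subseteq V^r$, put $\kappa(\mathcal A)=\sum_{\ba\in\mathcal A}\kappa(\ba)$. We have to bound $\kappa(V^r)$. Call a quantity \emph{admissible} if its modulus is at most $C^rr!\Theta_r$ with an absolute constant $C$.

By Lemma \ref{tree} and multilinearity, for any graph $\Gamma\supseteq\Gamma(\ba)$,
\begin{equation}\label{rep}
\kappa(\ba)=\sum_\pi c_\Gamma(\pi)w_\pi(\ba).
\end{equation}
Here $w_\pi$ is the word of length $r$ that uses one copy of $(Z_a)$ for each part of $\pi$, these copies being independent. In particular, $\kappa(\ba)=0$ if $\Gamma(\ba)$ is disconnected.

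Suppose that, after one or two positions are deleted, $\Gamma(\ba)$ becomes a connected graph $\Gamma_0$. We then use \eqref{rep} with the graph $\Gamma$ obtained from $\Gamma_0$ by joining the deleted positions to all positions. The coefficients depend only on $\Gamma_0$, and
\begin{equation}\label{coef}
\sum_\pi|c_\Gamma(\pi)|\leqslant16^r\st(\Gamma_0).
\end{equation}
Indeed, a spanning tree of $\Gamma$ consists of a subset of the edges of some spanning tree of $\Gamma_0$ and a set of edges at the deleted positions. Hence $\st(\Gamma)\leqslant2^r4^r\st(\Gamma_0)$.

\smallskip
\emph{Step 1: good graphs.} Call a graph on $[\![1,r]\!]$ good if it has a spanning tree with two non-consecutive leaves. We claim that $\kappa(\mathcal A)$ is admissible for every set $\mathcal A$ of tuples with good graphs.

Split $\mathcal A$ into at most $r^2$ parts according to the first such pair of leaves $(j,k)$. In each part, fix the values at the other positions. Their graph $\Gamma_0$ is connected, and $a_j,a_k\in U$. By \eqref{rep}, \eqref{coef} and Lemma \ref{two}(b), the sum over $(a_j,a_k)$ is at most $16^r\st(\Gamma_0)R^{r-2}\mathcal M$ in modulus. Summing over the fixed values with the weight $\st(\Gamma_0)$ is the same as summing first over trees $T$ and then as in \eqref{sum}. There are at most $r^r\leqslant e^rr!$ trees, and the claim follows.

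A connected graph that is not good is either a path with consecutive endpoints or the \emph{standard cycle} $(1,2,\ldots,r)$. This is clear for $r=3$. Let $r\geqslant4$. A connected graph with a vertex of degree at least three has a spanning tree with at least three leaves, and two of them are not consecutive. Any other connected graph is a path or a cycle. A cycle with an edge joining non-consecutive positions is good, as one sees by deleting that edge.

Let $\mathcal C$ be the set of tuples whose graph is the standard cycle.

\smallskip
\emph{Step 2: paths.} Let $\omega=(\omega_1,\ldots,\omega_r)$ be a path through all positions with consecutive endpoints. Let $\mathcal B_\omega$ be the set of tuples whose graph is either this path or the cycle obtained by adding the edge $\omega_1\omega_r$.

Membership in $\mathcal B_\omega$ imposes no condition on the relation between $a_{\omega_1}$ and $a_{\omega_r}$. So, once the other values are fixed, the pair $(a_{\omega_1},a_{\omega_r})$ ranges over a product set in $U\times U$. Here $\Gamma_0$ is a path. By \eqref{coef}, Lemma \ref{two}(a) and \eqref{sum},
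\begin{equation}\label{box}
|\kappa(\mathcal B_\omega)|\leqslant16^rr^2\Theta_r .
\end{equation}
For each of the $r$ pairs of consecutive endpoints, there are $(r-2)!$ such paths. They close up to distinct cycles, one of which is standard, while the others are good. Thus the tuples whose graph is a path with these endpoints contribute $-\kappa(\mathcal C)$ plus an admissible quantity. It follows that
\begin{equation}\label{total}
\kappa(V^r)-(1-r)\kappa(\mathcal C)\quad\text{is admissible.}
\end{equation}

\smallskip
\emph{Step 3: the standard cycle.} Let $\mathcal E$ be the set of tuples whose graph, restricted to the positions $2,\ldots,r$, is exactly the path $(2,3,\ldots,r)$. The value $a_1$ is unrestricted. The only connected graphs of tuples in $\mathcal E$ that are not good are the standard cycle and the paths $\omega=(1,2,\ldots,r)$ and $\omega'=(2,\ldots,r,1)$. Both paths close up to the standard cycle. Therefore
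\[
\kappa(\mathcal E)=\kappa(\mathcal B_\omega)+\kappa(\mathcal B_{\omega'})-\kappa(\mathcal C)+\kappa(\mathcal A),
\]
where $\mathcal A$ consists of tuples with good graphs. By Step 1, \eqref{box} and \eqref{total}, it remains to prove that $\kappa(\mathcal E)$ is admissible.

Put $q=r-1\geqslant2$. Let $\mathcal P$ be the set of tuples $\mathbf c=(c_1,\ldots,c_q)\in V^q$ whose graph is the path $(1,\ldots,q)$. Apply \eqref{rep} and \eqref{coef} with the first position deleted, and sum over $a_1\in V$. This writes $\kappa(\mathcal E)$ as a linear combination, with the moduli of the coefficients summing to at most $16^r$, of terms
\[
\e\tr(LX^{(1)}B_1\Xi L'),\qquad\Xi=\sum_{\mathbf c\in\mathcal P}\Xi_{\mathbf c},\qquad\Xi_{\mathbf c}=Z^{(2)}_{c_1}B_2\cdots B_{r-1}Z^{(r)}_{c_q}.
\]
Any two of the copies here are either identical or independent. Since $\e X=0$, we may replace $\Xi$ by $\Xi-\e\Xi$. So each term is at most
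\begin{equation}\label{cs}
m(V)^{1/2}\big(\e\|(\Xi-\e\Xi)L'\|_F^2\big)^{1/2}
\end{equation}
in modulus.

The matrices $\Xi_{\mathbf c}$ and $\Xi_{\mathbf c'}$ are independent unless $c_i\sim c'_{i'}$ for some $(i,i')$. Hence the expectation in \eqref{cs} is the sum, over such linked pairs $(\mathbf c,\mathbf c')$, of
\[
\e\tr(L'^*\,\Xi_{\mathbf c'}^*\Xi_{\mathbf c}L')-\e\tr(L'^*\,\widetilde\Xi_{\mathbf c'}^*\Xi_{\mathbf c}L'),
\]
where $\widetilde\Xi_{\mathbf c'}$ is formed from new independent copies. Both terms are words of length $2q$ in
\[
(c'_q,\ldots,c'_1,c_1,\ldots,c_q).
\]
The middle contraction in these words is $I_N$. The left matrix is $L'^*$, which satisfies \eqref{weight} because $Z_S$ is Hermitian.

Order the pairs $(i,i')$ so that $(1,1)$ comes first, and classify the linked pairs by their first link $(i,i')$. In each class, declare $c_1$ free if $i\ne1$, and $c_q$ free if $i=1$. Do the same for $\mathbf c'$, using $i'$. The two shortened paths and the link form a tree on the fixed positions, and both free values lie in $U$. There are three cases.

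If $i=i'=1$, the class is defined by $\mathbf c,\mathbf c'\in\mathcal P$ and $c_1\sim c_1'$. The free values $c_q,c_q'$ then range over a product set, and Lemma \ref{two}(a) applies. If exactly one of $i,i'$ equals $1$, the free positions differ by $q$, and Lemma \ref{two}(b) applies. If neither equals $1$, the free positions are $q$ and $q+1$, and Lemma \ref{two}(c) applies.

By \eqref{sum}, the expectation in \eqref{cs} is at most $2q^2(2q)^2\Theta_{2q}$. Since $m(V)\Theta_{2r-2}=\Theta_r^2$, we obtain $|\kappa(\mathcal E)|\leqslant3r^216^r\Theta_r$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lind}]
\emph{Step 1: bounded blocks.} Assume first that $\|Z_a\|_F\leqslant R$ a.s.\ and $DR\leqslant1$. Let $r\geqslant3$, and let $B_1,\ldots,B_r$ be contractions. Theorem \ref{key} with $L=I_N$, $L'=B_r$ and $m(a)=\e\|Z_a\|_F^2$ gives
\begin{equation}\label{one}
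\big|\kappa[N^{-1}\tr(WB_1\cdots WB_r)]\big|\leqslant C^rr!(DR)^{r-2}K .
\end{equation}
For $1\leqslant k<r$, we also have
\begin{equation}\label{double}
\big|\kappa[N^{-2}\tr(WB_1\cdots WB_k)\tr(WB_{k+1}\cdots WB_r)]\big|\leqslant C^rr!(DR)^{r-1}\sqrt K .
\end{equation}
To see this, substitute $Z_{a_1},\ldots,Z_{a_r}$ for the factors $W$. One of the two traces has at least two such factors, so the product of the traces is at most $\sqrt N\prod_i\|Z_{a_i}\|_F$ in modulus. By Lemma \ref{tree}, the left side of \eqref{double} is at most
\[
N^{-3/2}\sum_{\ba}2^r\st(\Gamma(\ba))R^{r-2}\,\frac{m(a_1)+m(a_2)}2\leqslant N^{-3/2}(2r)^rD^{r-1}R^{r-2}\e\|X\|_F^2 .
\]
There are at most $N^2$ blocks, so $\e\|X\|_F^2\leqslant\min\{N^2R^2,KN\}\leqslant NR\sqrt{KN}$. This proves \eqref{double}.

Put $\varphi_\tau(H)=N^{-1}\tr e^{i\tau H}$ for $\tau\in\bR$. For an entire function $\Phi$ of the entries, let $\Phi_r(H;W)$ be the part of $\Phi(H+W)$ of degree $r$ in $W$. Take $Y$ independent of $X$, and put $H_t=A+\sqrt tX+\sqrt{1-t}Y$. For polynomials, the following formula is the cumulant expansion used in \cite{BH}. The proof is in the Appendix.

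\begin{lemma}\label{interp}
Let $\|Z_a\|_F\leqslant R$ a.s.\ and $DR\leqslant1$. There is an absolute constant $c>0$ such that, if $|\tau|DR\leqslant c$ and $\Phi$ is $\varphi_\tau$ or $\varphi_\tau\varphi_{-\tau}$, then
\[
\e\Phi(H_u)-\e\Phi(H_0)=\int_0^u\sum_{r\geqslant3}\frac r2\,t^{r/2-1}\,\e\,\kappa[\Phi_r(H_t;\cdot)]\,dt,\qquad u\in[0,1].
\]
The series converges absolutely and uniformly in $t$ and $\tau$.
\end{lemma}

By Duhamel's formula, the part of $e^{i\tau(H+W)}$ of degree $r$ in $W$ is
\begin{equation}\label{duh}
(i\tau)^r\int e^{i\tau t_0H}We^{i\tau t_1H}\cdots We^{i\tau t_rH}\,dt_1\cdots dt_r .
\end{equation}
The integral is over the simplex $t_j\geqslant0$, $\sum_jt_j=1$, whose volume is $1/r!$. By a \emph{mixture of weight $\theta$} we mean an integral against a complex measure of total variation at most $\theta$. For Hermitian $H$ and either choice of $\Phi$, the polynomial $\Phi_r(H;\cdot)$ is thus a mixture of weight $(2|\tau|)^r/r!$ of the polynomials in \eqref{one} and \eqref{double}. Decreasing $c$ if necessary, we get
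\[
|\e\Phi(A+X)-\e\Phi(A+Y)|\leqslant C|\tau|^3DR\qquad\text{for }|\tau|DR\leqslant c .
\]
From here to the end of this proof, $C$ may depend on $K$ and on $\eta=\im z$.

For any matrix $W$, we have
\[
\e|\tr WX|^2\leqslant D\sum_a\e|\tr WZ_a|^2\leqslant DR^2\|W\|_F^2 ,
\]
so $v^2\leqslant DR^2$. On Hermitian matrices, $\varphi_\tau$ is Lipschitz in the Frobenius norm with constant $|\tau|/\sqrt N$. By the Gaussian Poincar\'e inequality, the variance of $\varphi_\tau(A+Y)$ is at most $2\tau^2DR^2/N$. Since $\varphi_\tau\varphi_{-\tau}=|\varphi_\tau|^2$ on Hermitian matrices, we conclude that
\[
\e|\varphi_\tau(H)-\e\varphi_\tau(A+Y)|^2\leqslant C(1+|\tau|)^3DR
\]
for both $H=A+X$ and $H=A+Y$. This also holds for $|\tau|DR>c$, because $|\varphi_\tau|\leqslant1$. The identity $s_H(z)=i\int_0^\infty e^{i\tau z}\varphi_{-\tau}(H)\,d\tau$ now gives
\begin{equation}\label{bounded}
\e|s_H(z)-\e s_{A+Y}(z)|\leqslant C\sqrt{DR},\qquad H\in\{A+X,A+Y\}.
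\end{equation}

\smallskip
\emph{Step 2: truncation.} In the general case, let $Z_a'$ be the centered version of $Z_a\bI(\|Z_a\|_F\leqslant\varepsilon/D)$. Put $X'=\sum_aZ_a'$ and $X''=X-X'$. Then $X'$ satisfies the assumptions of Step 1 with $R=2\varepsilon/D$, and $\e\|X''\|_F^2\leqslant N\Lambda(\varepsilon)$. Let $(Y',Y'')$ be jointly Gaussian and centered, with the covariance of $(X',X'')$. We may take $Y=Y'+Y''$ and $Y_\free=Y'_\free+Y''_\free$.

We use two consequences of the resolvent identity, valid in any von Neumann algebra with a normalized trace. A self-adjoint perturbation of $L^2$-norm $\delta$ changes the Stieltjes transform by at most $\delta/\eta^2$. A self-adjoint perturbation whose support projection has trace $\delta$ changes it by at most $2\delta/\eta$.

By the first fact, replacing $X,Y,Y_\free$ by $X',Y',Y'_\free$ costs at most $\sqrt{\Lambda(\varepsilon)}/\eta^2$ each in expectation. In view of \eqref{bounded}, it remains to compare $\e s_{A+Y'}$ with the Stieltjes transform of $A\otimes1+Y'_\free$.

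Let $\Pi$ be the spectral projection of $\e Y'^2$ for the interval $[0,1/\varepsilon]$. As $\tr\e Y'^2\leqslant KN$, the rank of $I_N-\Pi$ is at most $\varepsilon KN$. By the second fact, replacing $Y'$ by $\Pi Y'\Pi$ changes either transform by at most $4\varepsilon K/\eta$. The matrix $\Pi Y'\Pi$ has $\sigma^2\leqslant1/\varepsilon$ and $v^2\leqslant DR^2\leqslant4\varepsilon^2$. For it, the two transforms differ by at most $C\varepsilon$ by Theorem \ref{gauss}. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{out}]
\emph{Step 1: a trace inequality.} For $r\geqslant3$, put
\[
\mathcal K(B_1,\ldots,B_r)=\kappa[\tr(WB_1\cdots WB_r)].
\]
For unit vectors $u,u'\in\bC^N$, the assumption $v^2\leqslant K/N$ shows that \eqref{weight} holds with $L=u^*$, $L'=u'$ and
\[
m(a)=\frac KN\sum_{(x,y)\in P_a}(|u_x|^2+|u_y'|^2),\qquad m(V)=2K .
\]
Apply Theorem \ref{key} to each term of the singular value decomposition of $B_r$, and use the cyclic invariance of $\mathcal K$. For every $j$, this gives
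\begin{equation}\label{s1}
|\mathcal K(B_1,\ldots,B_r)|\leqslant\lambda_r\|B_j\|_1\prod_{k\ne j}\|B_k\|,\qquad\lambda_r=2KC^rr!(DR)^{r-2}.
\end{equation}

Let $F$ be positive definite, let $U_1,\ldots,U_r$ be unitary, and let $n_1,\ldots,n_r\geqslant0$ have sum $n_0$. Then
\begin{equation}\label{holder}
|\mathcal K(U_1F^{n_1},\ldots,U_rF^{n_r})|\leqslant\lambda_r\tr F^{n_0}.
\end{equation}
Indeed, allow complex exponents and take the supremum of the left side over their imaginary parts. By the three lines theorem, the result is a log-convex function of $(n_1,\ldots,n_r)$. Its maximum on the simplex $\sum_kn_k=n_0$ is attained at a vertex, where \eqref{s1} applies.

\smallskip
\emph{Step 2: a test function.} The bound on $v$ implies $\sigma^2\leqslant K$. So $\supp\varrho$ lies in a bounded interval depending only on $K$. Put
\[
h(x)=\max\{0,1-\operatorname{dist}(x,\supp\varrho)/\varepsilon\}.
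\]
Let $\tilde h$ be the convolution of $h$ with the Fej\'er kernel whose Fourier transform is supported in $[-\theta,\theta]$. Choose $\theta=\theta(\varepsilon)$ so that $|\tilde h-h|\leqslant1/8$, and put $f=2-\tilde h$. Then $1\leqslant f\leqslant2$. Moreover, $f\leqslant5/4$ within distance $\varepsilon/8$ of $\supp\varrho$, and $f\geqslant15/8$ at distance $\varepsilon$ or more. The function $f$ is a mixture of weight $\gamma$ of the functions $e^{i\tau x}$ with $|\tau|\leqslant\theta$, where $\gamma\geqslant1$ depends only on $K$ and $\varepsilon$.

Let $q=\lceil q_0\log N\rceil$, with a constant $q_0$ to be chosen, and put $\Phi(H)=\tr f(H)^q$. This is a mixture of the functions $\varphi_\tau$ with $|\tau|\leqslant q\theta$. Since $qDR\to0$, the formula of Lemma \ref{interp} holds for $\Phi$ when $N$ is large.

\smallskip
\emph{Step 3: comparison.} Expand each of the $q$ factors $f(H+W)$ by \eqref{duh}, keeping its term of degree zero as $f(H)$. Then $\Phi_r(H;W)$ is a mixture of traces $\tr(WB_1\cdots WB_r)$ with $B_k=U_kf(H)^{n_k}$, where the $U_k$ are unitary functions of $H$ and $\sum_kn_k\leqslant q$. The weight is at most the coefficient of $x^r$ in $(1+\gamma(e^{\theta x}-1))^q$, which is at most $(q\gamma\theta)^r/r!$. Since $f\geqslant1$, inequality \eqref{holder} gives
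\[
|\kappa[\Phi_r(H;\cdot)]|\leqslant2K(Cq\gamma\theta)^r(DR)^{r-2}\Phi(H).
\]
By Lemma \ref{interp} and Gronwall's inequality,
\[
\e\Phi(A+X)\leqslant e^{C'q^3DR}\,\e\Phi(A+Y),
\]
where $C'$ depends only on $K$ and $\varepsilon$. By assumption, $q^3DR=o(q)$.

Theorem \ref{gauss} with $u=N^{1/4}$ shows that $\e\Phi(A+Y)\leqslant N((5/4)^q+2^qe^{-\sqrt N})$ for large $N$. If $A+X$ has an eigenvalue at distance more than $\varepsilon$ from $\supp\varrho$, then $\Phi(A+X)\geqslant(15/8)^q$. By Markov's inequality, this has probability at most $2Ne^{o(q)}(2/3)^q$. It remains to take $q_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cov}]
Let $N=p+n$ and
\[
A=\begin{pmatrix}I_p&0\\0&0\end{pmatrix},\qquad X=\frac1{\sqrt n}\begin{pmatrix}0&\X\\\X^\top&0\end{pmatrix}.
\]
Symmetrize the blocks of $\X$, and collect the remaining zero entries in one more block. Then $X$ is $D$-dependent with $\|Z_a\|_F^2=2\|\X_a\|_F^2/n$, and \eqref{lin} gives $\Lambda(\varepsilon)\to0$ for all $\varepsilon>0$.

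The map $\zeta=z(z-1)$ sends the quadrant $\{\operatorname{Re}z>1/2,\ \im z>0\}$ onto $\bC_+$. The Schur complement formula gives
\[
\det(A+X-z)=(-1)^nz^{n-p}\det(\wh\Sigma_n-\zeta).
\]
Taking the logarithmic derivative, we obtain
\[
Ns_{A+X}(z)=p(2z-1)s_{\wh\Sigma_n}(\zeta)-(n-p)/z .
\]
The same identity holds for the Gaussian matrix, so (i) follows from Theorem \ref{lind}. In (ii), the Gaussian matrix has i.i.d.\ $N(0,\Sigma_p)$ columns. Hence (ii) follows from (i) and \cite{S}.

For (iii), let $\nu_n=\nu(\mu_{\Sigma_p},p/n)$, and let $s,\underline s$ be the corresponding functions in \eqref{silv}. For $z$ in the above quadrant, put
\[
m_2=(z-1)\underline s(\zeta),\qquad M_1=-(z-1+m_2\Sigma_p)^{-1},\qquad M=\operatorname{diag}(M_1,m_2I_n).
\]
The number $m_2$ is an average of $(\lambda/(z-1)-z)^{-1}$ over $\lambda\geqslant0$. Thus $\im m_2>0$, and $M$ has positive definite imaginary part. By the assumption on the columns,
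\[
\e[XMX]=\operatorname{diag}\big(m_2\Sigma_p,\ n^{-1}\tr(\Sigma_pM_1)I_n\big).
\]
From \eqref{silv} we get $\tr M_1=pzs(\zeta)$ and
\[
m_2n^{-1}\tr(\Sigma_pM_1)=-(p/n)(1+\zeta s(\zeta))=-1-zm_2 .
\]
So $M$ solves \eqref{mde}, and
\[
Ns_\varrho(z)=p(2z-1)s_{\nu_n}(\zeta)-(n-p)/z .
\]
By Stieltjes inversion, every $\lambda>1/2$ in $\supp\varrho$ satisfies $\lambda(\lambda-1)\in\supp\nu_n$. On the other hand, each eigenvalue of $\wh\Sigma_n$ equals $\lambda(\lambda-1)$ for some eigenvalue $\lambda\geqslant1$ of $A+X$.

Finally, $v^2\leqslant2\|\Sigma_p\|/n$, and the choice $R^2=2b_n/n$ gives $DR\log^2N\to0$. The sets $\supp\varrho$ are uniformly bounded. Part (iii) now follows from Theorem \ref{out} and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Divide the $n\times n$ array into tiles of size $h\times w$. On each tile, put $\X_{ij}=u_iu_j'$, where $u_i,u_j'$ are independent uniform signs, chosen independently for different tiles. The entries are centered and uncorrelated.

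Divide each tile into a $k\times k$ grid of equal blocks. Join two blocks if they lie in the same row or column of the same grid. Disjoint sets of blocks that are not joined by an edge depend on disjoint sets of signs. Thus $\X$ is $(2k-1)$-dependent.

The expectation $\e\X_{ij}\X_{i'j}\X_{i'j'}\X_{ij'}$ equals one if $i=i'$, if $j=j'$, or if the four entries lie in one tile. It is zero otherwise. Hence
\[
\e\int\lambda^2\,d\mu_{\wh\Sigma_n}=\frac{2n-1+(h-1)(w-1)}n\to2+\theta .
\]
Write the matrix $X$ of the previous proof as a sum of independent centered matrices $X_T$, one for each tile. The noncommutative Rosenthal inequality \cite[Corollary 7.4]{MJ} states that
\[
\e\tr X^8\leqslant C\tr\Big(\sum_T\e X_T^2\Big)^4+C\sum_T\e\tr X_T^8 .
\]
Here $\sum_T\e X_T^2=I_{2n}$, there are $n^2/(hw)$ tiles, and $\tr X_T^8=2(hw/n)^4$. Therefore $\e\int\lambda^4\,d\mu_{\wh\Sigma_n}=O(1)$.

By uniform integrability, convergence to the Marchenko--Pastur law would force the expected second moment to tend to $2$, which is false. Since $\tr\wh\Sigma_n=n$, we also have $\int\lambda^2\,d\mu_{\wh\Sigma_n}\leqslant\|\wh\Sigma_n\|$. So the conclusion of Theorem \ref{cov}(iii) would force $2+\theta\leqslant4$.
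\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{tree}]
The argument is Penrose's partition of connected graphs \cite{Pe}. Let $\beta\subseteq[\![1,r]\!]$, and let $F$ be a set of edges of $\Gamma$ with both ends in $\beta$. Denote by $\mathsf m_\beta(F)$ the product of the moments $\e\prod_{i\in\beta'}\xi_i$ over the connected components $\beta'$ of the graph $(\beta,F)$. Put
\[
\wh{\mathsf m}_\beta(F)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\mathsf m_\beta(F').
\]
This quantity factorizes over the components of $(\beta,F)$. By M\"obius inversion and the independence assumption,
\[
\e\prod_{i\in\beta}\xi_i=\sum_F\wh{\mathsf m}_\beta(F).
\]
Group the sets $F$ according to their components. We see that the sums of $\wh{\mathsf m}_\beta(F)$ over those $F$ that connect $\beta$ satisfy the moment--cumulant relations. So these sums are the cumulants.

Now take $\beta=[\![1,r]\!]$ and order the edges of $\Gamma$. For a spanning tree $T$, let $T^+$ be the set of edges outside $T$ that are largest in the cycle they form with $T$. A connected $F$ has minimal spanning tree $T$ if and only if $T\subseteq F\subseteq T\cup T^+$. Summing over these $F$ gives
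\[
\kappa(\xi_1,\ldots,\xi_r)=\sum_T\sum_{F'\subseteq T}(-1)^{|T\setminus F'|}\mathsf m_\beta(F'\cup T^+).
\]
The right side has $2^{r-1}\st(\Gamma)$ terms of the required form.
\end{proof}

\begin{proof}[Proof of Lemma \ref{interp}]
For a complex matrix $J$ close to zero,
\[
\log\e e^{\tr JH_t}=\tr JA+\frac12\kappa[(\tr JW)^2]+\sum_{r\geqslant3}\frac{t^{r/2}}{r!}\kappa[(\tr JW)^r].
\]
Differentiating in $t$ gives the formula of the lemma for $\Phi(H)=e^{\tr JH}$. Comparing the Taylor coefficients in $J$ gives it for all polynomials $\Phi$.

Now replace each exponential in the definition of $\Phi$ by its Taylor polynomial of degree $k$, and call the result $\Phi^{(k)}$. The part of $(H+W)^j$ of degree $r$ in $W$ is a sum of $\binom jr$ products of $r$ factors $W$ and $j-r$ factors $H$. Also,
\[
\sum_{j\geqslant r}\frac{|\tau|^j}{j!}\binom jr\|H\|^{j-r}=\frac{|\tau|^r}{r!}e^{|\tau|\|H\|}.
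\]
Hence $\Phi_r^{(k)}(H;\cdot)$ is a mixture of weight $e^{2|\tau|\|H\|}(2|\tau|)^r/r!$ of the polynomials in \eqref{one} and \eqref{double}. Those two bounds give, with $K=N^{-1}\e\|X\|_F^2$,
\[
|\kappa[\Phi_r^{(k)}(H;\cdot)]|\leqslant(K+\sqrt K)(C|\tau|)^r(DR)^{r-2}e^{2|\tau|\|H\|}
\]
for all $k$, where $C$ is absolute. As $X$ is bounded and $Y$ is Gaussian, $\sup_te^{2|\tau|\|H_t\|}$ is integrable. For $C|\tau|DR\leqslant1/2$, we may therefore let $k\to\infty$ by dominated convergence. The same bound gives the asserted convergence of the series.
\end{proof}

\end{document}
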